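\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\card}[1]{\lvert #1\rvert}

\title[A Short Proof of the Optimal Sum--Difference Exponent]
{A Short Proof of the Optimal Exponent\\Relating Sumsets and Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every finite nonempty set $A\subset\Z$ satisfies $\sigma(A)\le\delta(A)^2$,
where $\sigma(A)=\card{A+A}/\card A$ and $\delta(A)=\card{A-A}/\card A$.
Lin and Li recently proved that the exponent $2$ cannot be lowered. We give a
one-page proof of their theorem. Our sets $A_K$ are unions of three base-$7$
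digit patterns, and they satisfy
\[
 \card{A_K}\ge7^{13K},\qquad
 \card{A_K-A_K}<6\cdot7^{14K},\qquad
 \card{A_K+A_K}\ge7^{15K}.
\]
The argument rests on the fact that $\{0,1,3\}$ has seven consecutive
differences but only six sums.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Given a finite set $A\subset\Z$ with at least two elements, write
\[
 \sigma(A)=\frac{\card{A+A}}{\card A},
 \qquad
 \delta(A)=\frac{\card{A-A}}{\card A},
 \qquad
 C(A)=\frac{\log\sigma(A)}{\log\delta(A)}.
\]
Here $\delta(A)>1$, because $\card{A-A}\ge2\card A-1$. By the
Pl\"unnecke--Ruzsa inequality \cite{Petridis,Ruzsa}, if $A$ and $B$ are finite
nonempty sets with $\card{A+B}\le\alpha\card A$, then
$\card{B+B}\le\alpha^2\card A$. The case $B=-A$ is the classical bound
\begin{equation}\label{eq:classical}
 \sigma(A)\le\delta(A)^2,
 \qquad\text{that is,}\qquad
 C(A)\le2.
\end{equation}

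For a long time the known values of $C(A)$ stayed close to $1$. Freiman and
Pigarev \cite{FP} reached about $1.0598$, Penman and Wells \cite{PW} about
$1.1259$, and the AlphaEvolve experiments of Georgiev, G\'omez-Serrano, Tao,
and Wagner \cite{GGTW} about $1.1219$. Lin and Li \cite{LL} then showed that
\eqref{eq:classical} is optimal, by constructing for each positive even $K$ an
explicit set with $C(A)>2K/(K+3)$. They start from a set modulo $12^d$ with
many sums and few differences, count its differences with a carry automaton,
combine it with an additive basis through the Chinese remainder theorem, and
lift the result to $\Z$. The accompanying Lean development \cite{Lean} reaches
the same supremum with a construction in base $39$.

We prove the following form of their theorem, which contains the original
statement.

\begin{theorem}\label{thm:main}
For each integer $K\ge1$, the explicit finite set $A_K\subset\Z$ defined in
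\eqref{eq:A} satisfies
\[
 C(A_K)>\frac{2K}{K+1}>\frac{2K}{K+3}.
\]
Hence $2$ is the least exponent $c$ such that $\sigma(A)\le\delta(A)^c$ for
all finite nonempty $A\subset\Z$.
\end{theorem}

The overall shape of $A_K$ is taken from \cite{LL}: a full central fiber,
together with sparse fibers along two arms whose sum covers everything.
Cutler, Pebody, and Sarkar \cite{CPS} had earlier used the union of an
interval and a digit set to obtain the exponent $2$ as a lower bound in the
analogous problem for $A+2\cdot A$. Taking powers of $\{0,1,3\}$ is a
classical way to produce many differences and few sums; see \cite{Ruzsa}.

The new step is a change of sign. Lin and Li place the same fiber $Y$ on both
arms, so they need $Y+Y$ to be full and $Y-Y$ to be small. Arranging this is
the hardest part of their proof. (Kravitz \cite{Kravitz}, following Haight and
Ruzsa, gives another construction of such sets $Y$.) We place a set $X$ on one
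arm and $-X$ on the other. Differences within an arm are few whatever $X$ is,
because each arm lies in a short arithmetic progression. Between the arms,
\emph{sums} have fiber $X-X$ and \emph{differences} have fiber $\pm(X+X)$. So
we need only the ordinary phenomenon of more differences than sums, which
$\{0,1,3\}$ supplies. This removes the automaton, the Chinese remainder
theorem, and the lifting step.

\section{Proof}\label{sec:proof}

\subsection{A base-7 digit gadget}

Let $T=\{0,1,3\}$ and $D=\{-3,-2,\ldots,3\}$. Then $\pm T\subset D=-D$, and
\[
 T-T=D,
 \qquad
 T+T=\{0,1,2,3,4,6\}.
\]
Recall the balanced base-$7$ expansion: the sums $\sum_{i=0}^{m-1}a_i7^i$ with
all $a_i\in D$ run through $7^m$ consecutive integers, each exactly once.

\subsection{The construction}

Fix $K\ge1$. For finite sets $P,Q,R\subset\Z$, let $[P,Q,R]$ be the set of all
integers
\[
 \sum_{i=0}^{15K-1}a_i7^i
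\]
in which the first $K$ coefficients lie in $P$, the next $13K$ lie in $Q$, and
the last $K$ lie in $R$. Since the coefficients are chosen independently,
\[
 [P,Q,R]\pm[P',Q',R']=[P\pm P',\,Q\pm Q',\,R\pm R'].
\]
Also $\card{[P,Q,R]}\le\card P^{K}\card Q^{13K}\card R^{K}$, with equality
when $P,Q,R\subseteq D$. Writing $0$ for $\{0\}$, we define
\begin{equation}\label{eq:A}
 \boxed{A_K=I\cup U\cup V,
 \qquad
 I=[0,D,0],\quad U=[D,T,0],\quad V=[0,-T,D].}
\end{equation}

\subsection{Counting sums and differences}

\begin{lemma}\label{lem:counts}
The set $A=A_K$ satisfies
\[
 \card A\ge7^{13K},
 \qquad
 \card{A+A}\ge7^{15K},
 \qquad
 \card{A-A}<6\cdot7^{14K}.
\]
\end{lemma}

\begin{proof}
The first two bounds hold because $A\supseteq I$ and
\[
 A+A\supseteq U+V=[D,T-T,D]=[D,D,D].
\]

For the third, note that $I\cup U\subseteq[D,D,0]$ and
$I\cup V\subseteq[0,D,D]$. The sets $[D,D,0]$ and $[0,D,D]$ are arithmetic
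progressions of length $7^{14K}$, with steps $1$ and $7^K$, so each has fewer
than $2\cdot7^{14K}$ differences. Every other element of $A-A$ lies in $U-V$
or in its negative $V-U$, and
\[
 \card{U-V}=\card{[D,T+T,D]}\le7^{2K}6^{13K}<7^{14K},
\]
since $6^{13}=13\,060\,694\,016<13\,841\,287\,201=7^{12}$. In total,
$\card{A-A}<(2+2+1+1)\cdot7^{14K}$.
\end{proof}

\subsection{The final estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $A=A_K$, Lemma~\ref{lem:counts} gives
\[
 \frac{\sigma(A)}{\delta(A)}=\frac{\card{A+A}}{\card{A-A}}>7^{K-1}\ge1,
 \qquad
 1<\delta(A)<7^{K+1}.
\]
Therefore
\[
 C(A)=1+\frac{\log\bigl(\sigma(A)/\delta(A)\bigr)}{\log\delta(A)}
 >1+\frac{K-1}{K+1}=\frac{2K}{K+1}.
\]
Any $c<2$ is thus smaller than $C(A_K)$ for large $K$, and then
$\sigma(A_K)>\delta(A_K)^c$. The exponent $c=2$ is valid by
\eqref{eq:classical}.
\end{proof}

\begin{corollary}\label{cor:supremum}
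The supremum of $C(A)$ over finite sets $A\subset\Z$ with $\card A\ge2$
equals $2$.
\end{corollary}

\begin{proof}
Combine \eqref{eq:classical} with Theorem~\ref{thm:main}.
\end{proof}

\section{Use of AI Tools}\label{sec:ai-tools}

The construction, the proof, and this text were produced by the AI model
Claude. No computer calculation enters the argument, and it has not been
formalized in a proof assistant.

\section{Conclusion}\label{sec:conclusion}

Three digit patterns suffice to show that the exponent in
$\sigma(A)\le\delta(A)^2$ is optimal. They lose only a constant factor, since
Lemma~\ref{lem:counts} gives
\[
 \frac{\sigma(A_K)}{\delta(A_K)^2}
 =\frac{\card{A_K}\,\card{A_K+A_K}}{\card{A_K-A_K}^2}>\frac1{36}.
\]
As noted in \cite{LL}, the value $C(A)=2$ itself never occurs: Staps
\cite{Staps} proved that $\sigma(A)=\delta(A)^2$ only when $A$ is a coset of a
finite subgroup.

Undoing the change of sign recovers the known optimality of the exponent in
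the companion inequality $\delta(A)\le\sigma(A)^2$. Indeed, let
$A'=I\cup U\cup(-V)$. Then $A'-A'\supseteq U+V$, while $A'+A'$ is covered by
$U-V$ and the sumsets of the two progressions in the proof of
Lemma~\ref{lem:counts}. Hence $\card{A'}\ge7^{13K}$,
$\card{A'-A'}\ge7^{15K}$, and $\card{A'+A'}<5\cdot7^{14K}$, and the final
estimate applies with $\sigma$ and $\delta$ interchanged.

\end{document}
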